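\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A sharp Wilks theorem for the likelihood ratio test in non-parametric Gaussian and Poisson mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Gaussian location and Poisson mixtures on a bounded parameter set, Zhang and Volgushev showed that the non-parametric likelihood ratio statistic is tight exactly when the null mixing distribution has finite support. We describe its law at every null and every sample size. Without centering or scaling, twice the statistic is within Wasserstein distance $Cd_n^{-1/2}$ of an explicit sum of independent truncated chi-square variables. Here $d_n$ is determined by how well finite mixtures approximate the null. The bound is uniform in the null, and its order cannot be improved. In particular, the distance to $\chi^2(d_n)$ is always bounded. For nulls with a density bounded away from zero on an interval, we compute $d_n$ up to a bounded additive error.
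\end{abstract}

\section{Introduction}

In a regular model, twice the log-likelihood ratio is approximately chi-square, and its degrees of freedom count the parameters. Mixture models are the standard example in which this fails \citep{lindsay1995}. This paper is concerned with what replaces it when the mixing distribution is left unspecified.

Let $\{p_\theta:\theta\in\Theta\}$ be densities with respect to a measure $\mu$, and let $\cG$ be the set of probability measures on $\Theta$. Put $f_g=\int p_\theta\,\dif g(\theta)$. For an i.i.d.\ sample $X_1,\dots,X_n$ from $f_{g_0}$, the statistic of interest is
\[
L_n=L_n(\cG,g_0):=\sup_{g\in\cG}\sum_{i=1}^n\log\frac{f_g(X_i)}{f_{g_0}(X_i)} .
\]

\citet{hartigan1985} showed that $L_n$ diverges for Gaussian location mixtures when $\Theta=\bR$ and $g_0$ is a point mass; \citet{jiang2019} studied the speed. For bounded $\Theta$, \citet{azais2009} obtained a limit law at a point mass in the Gaussian and Poisson models. The work closest to ours is \citet[Theorem 2.1]{zv2025}; see also \citet{zv2026}. They proved that in these two models $L_n$ converges in law if $g_0$ is finitely discrete, and tends to infinity in probability otherwise. Their limit is expressed through the supremum of a Gaussian process, and they left the rate of divergence open.

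Several recent papers treat neighboring questions for Gaussian mixtures. \citet{ghosh2026} bound the fluctuations of the maximized log-likelihood, which gives $L_n=o_\bP(\sqrt n)$. Sharp Hellinger rates are the subject of \citet{chen2026}, \citet{hundrieser2026} and \citet{wang2026}, and \citet{han2026} study the number of atoms of the maximizer. To our knowledge, none of these works identifies the law of $L_n$ at a null with infinite support.

Wilks theorems with growing degrees of freedom $d_n$ usually assert asymptotic normality after division by $\sqrt{d_n}$ \citep{fan2001}, and so leave errors of size $o(\sqrt{d_n})$ undetermined. We approximate the law of $2L_n$ itself, with an error that tends to zero at the optimal rate $d_n^{-1/2}$. One formula covers finite and infinite supports, as well as nulls that change with $n$. The reason is geometric. Seen from any null, the model looks like a rectangular box whose side lengths decrease so fast that essentially only one side is comparable to $n^{-1/2}$.

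\section{Main results}

We consider the two models of \citet{zv2025}.
\begin{itemize}
\item[(GM)] $\Theta\subset\bR$ is bounded, $p_\theta(x)=\phi(x-\theta)$ with $\phi$ the standard normal density, and $\mu$ is Lebesgue measure.
\item[(PM)] $\Theta\subset[0,\infty)$ is bounded, $p_\theta(x)=e^{-\theta}\theta^x/x!$, and $\mu$ is counting measure. We fix $\kappa>0$ with $\int\theta\,\dif g_0\ge\kappa$.
\end{itemize}
Replacing $\Theta$ by its closure does not change $L_n$. We therefore take $\Theta$ compact, with $a=\min\Theta<b=\max\Theta$, and put $I=[a,b]$. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $a,b$ and, under (PM), on $\kappa$. ``Large'' means larger than such a constant. We write $f_0=f_{g_0}$, use $\|\cdot\|$ for the norm of $L_2(f_0\dif\mu)$, and denote by $\cW_1$ the Wasserstein-1 distance between laws.

For $m\ge1$ let $\Omega_m^\pm$ be the set of monic polynomials $\omega$ of degree $m$ with all zeros in $I$ and $\pm\omega\ge0$ on $\Theta$. Let $\cG_m^\pm$ consist of those $g\in\cG$ that are carried by the zeros of some $\omega\in\Omega_m^\pm$. When $\Theta=I$, these are the classes of finite mixtures from the theory of moments \citep{karlin1966}:
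\begin{itemize}
\item $\cG_{2k}^+$ allows $k$ atoms, and $\cG_{2k}^-$ allows $k-1$ atoms besides $a$ and $b$;
\item $\cG_{2k+1}^+$ allows $k$ atoms besides $a$, and $\cG_{2k+1}^-$ allows $k$ atoms besides $b$.
\end{itemize}
Define
\[
\rho_m^\pm:=\inf_{g\in\cG_m^\pm}\Big\|\frac{f_g}{f_0}-1\Big\|,\qquad
\rho_m:=\min(\rho_m^+,\rho_m^-),\qquad
d_n:=\min\{m\ge1:n\rho_m^2\le1\}.
\]
Multiplying $\omega$ by $\theta-a$ or $\theta-b$ shows that $\rho^\pm_{m+1}\le\rho_m$. For independent standard normal $Z_1,Z_2,\dots$, put
\[
B_n:=\sum_{m\ge1}B_{n,m},\qquad
B_{n,m}:=\max\big\{2tZ_m-t^2:\ -\sqrt n\rho_m^+\le t\le\sqrt n\rho_m^-\big\}.
\]
Thus $B_n$ is twice the log-likelihood ratio for a Gaussian mean restricted to a box.

\begin{theorem}\label{thm:main}
Assume (GM) or (PM).
\begin{enumerate}
\item For every $g_0\in\cG$ and every $n\ge1$,
\[
\cW_1(2L_n,B_n)\le C\,d_n^{-1/2}.
\]
\item The order of this bound is optimal. Let $\Theta=I$, and let $g_0$ have exactly $J$ atoms, all in $(a,b)$, with $J$ large. Under (PM), let the rightmost atom have mass at least $1/2$. Then $d_n=2J$ eventually, and $\liminf_{n}\cW_1(2L_n,B_n)\ge cJ^{-1/2}$.
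\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume (GM) or (PM).
\begin{enumerate}
\item For every $g_0$ and $n$,
\[
\cW_1\big(2L_n,\chi^2(d_n)\big)\le C,\qquad
\sup_x\big|\bP(2L_n\le x)-\bP(\chi^2(d_n)\le x)\big|\le Cd_n^{-1/2}.
\]
\item Fix a $g_0$ that is not finitely discrete. Let $\Gamma_n$ be the law $\chi^2(d_n-1)$ if $\sqrt n\max_\pm\rho^\pm_{d_n}\le1$, and the equal mixture of $\chi^2(d_n-1)$ and $\chi^2(d_n)$ otherwise. Then $\cW_1(2L_n,\Gamma_n)\to0$ as $n\to\infty$ outside a set of logarithmic density zero.
\end{enumerate}
\end{corollary}

In particular $2\bE L_n=d_n+O(1)$. Along any sequence of nulls, $L_n$ is tight if and only if $d_n$ is bounded. For a fixed null, this happens exactly when $g_0$ is finitely discrete (see Theorem~\ref{thm:rho}), which is the dichotomy of \citet{zv2025}.

\begin{remark}
Theorem~\ref{thm:main} is also informative in the convergent case. Let $\Theta=I$ and let $g_0$ have $J$ atoms in $(a,b)$. Then $B_n$ converges to the equal mixture of $\chi^2(2J-1)$ and $\chi^2(2J)$. The limit of $2L_n$, whose existence was proved by \citet{zv2025}, is therefore within $CJ^{-1/2}$ of that law, whatever the positions and weights of the atoms.
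\end{remark}

Theorem~\ref{thm:main} follows from the three results below. Proofs are in the supplement.

\subsection{The degrees of freedom}

Let $v(t)=1$ under (GM) and $v(t)=t$ under (PM). Define
\[
\eps_m^\pm:=\min_{\omega\in\Omega_m^\pm}\int|\omega|\,\dif g_0,\qquad
\eps_m:=\min(\eps_m^+,\eps_m^-),\qquad
\sigma_m^2:=m!\int v^m\,\dif g_0 .
\]
For $\Theta=I$, the numbers $\eps_m^\pm$ are ratios of Hankel determinants of the moments of $g_0$ \citep{dette1997}. Also let
\[
M(x):=\int e^{x\theta}\dif g_0(\theta),\qquad
\Phi_m:=\frac1\pi\int_0^\pi\log M(2\sqrt m\cos s)\,\dif s .
\]

\begin{theorem}\label{thm:rho}
Let $m$ be large.
\begin{enumerate}
\item In both models, $\rho_m^\pm=e^{O(\sqrt m)}\eps_m^\pm/\sigma_m$ and $\rho_m^\pm\le Cm^{-1/2}\rho_{m-1}$.
\item Under (GM), $(\rho_m^\pm)^2\asymp(\eps_m^\pm)^2e^{-\Phi_m}/m!$.
\item Suppose that $g_0$ has support $[a_0,b_0]$, of length $D>0$, and dominates a positive multiple of Lebesgue measure there. Then $d_n=t_n+O(1)$, with a constant depending on $g_0$, where $t=t_n$ is the large root of
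\[
t\log\frac{16t}{eD^2}+\frac{2D}{\pi}\sqrt t=\log n\quad\text{under (GM)},\qquad
t\log\frac{16b_0t}{eD^2}=\log n\quad\text{under (PM)}.
\]
\end{enumerate}
\end{theorem}

In part 3, $d_n\sim\log n/\log\log n$. The term in $\sqrt t$ shifts the law of $2L_n$ by an unbounded amount, although it is invisible on the scale of a central limit theorem. Approximation by finite Gaussian mixtures was studied by \citet{ma2024}, who determine the number of components needed over classes of mixing distributions. Part 2 gives the error, up to constants, for each individual $g_0$.

\subsection{The local shape of the model}

Put $r_g=f_g/f_0$ and $\cK=\{r_g-1:g\in\cG\}$, a compact convex subset of $L_2(f_0\dif\mu)$.

\begin{theorem}\label{thm:box}
Let $m$ be large and $\rho_{m-1}>0$. There are orthonormal functions $e_1,\dots,e_m$, orthogonal to constants, and a seminorm $q$ on their span $U$ with the following properties. Write $y_j=\langle y,e_j\rangle$ and
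\[
\cB=\{y\in U:\ -\rho_j^+\le y_j\le\rho_j^-\ \text{ for }j=m-1,m\}.
\]
\begin{enumerate}
\item $|y_{m-1}|+|y_m|\le Cq(y)$, and $\bE q(Z)^8\le C$ for a standard Gaussian vector $Z$ in $U$.
\item If $y\in U$ and $q(y)\le c\rho_{m-2}$, then $|\dist(y,\cK)-\dist(y,\cB)|\le Cm^{-1/2}q(y)$.
\end{enumerate}
\end{theorem}

The seminorm matters because $q(Z)$ is of order one, while $\|Z\|$ is of order $\sqrt m$.

\subsection{Gaussian approximation of the likelihood}

\begin{theorem}\label{thm:gauss}
If $m=d_n$ is large and $U$ is the space constructed for Theorem~\ref{thm:box}, the sample can be coupled with a standard Gaussian vector $Z$ in $U$ so that
\[
\bE\,\big|\,2L_n-\|Z\|^2+\dist^2(Z,\sqrt n\cK)\,\big|\le Cm^{-1/2}.
\]
Moreover, for each fixed $m_1$, $\bE L_n$ is bounded uniformly over all $g_0,n$ with $d_n\le m_1$.
\end{theorem}

The proofs use the representation of square-integrable functions by entire functions \citep{bargmann1961}, and the classical quadrature and interlacing arguments of \citet{karlin1966}. We also integrate a polynomial of constant sign against $g$ to control high-order moments, as in \citet[Lemma 2.1]{zv2025}; see also \citet{wu2020}. What makes these tools accurate enough here is that an entire function with $m$ zeros in a fixed disc has its norm determined by the region $|\zeta|\ge c\sqrt m$. Moving one zero therefore changes it by a relative amount $O(m^{-1/2})$.

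\section{Conclusions and discussion}

In univariate Gaussian and Poisson mixtures on a bounded set, the convergent and divergent behaviors of the likelihood ratio statistic are two cases of one approximation. The degrees of freedom count the parameters of the simplest finite mixture within chi-square divergence $1/n$ of the null, up to one. At an infinitely supported null they increase in steps, and for most sample sizes the statistic is asymptotically an ordinary chi-square variable or an equal mixture of two.

Our constants are not explicit and $d_n$ grows slowly, so we make no claim about numerical accuracy at moderate $n$. The interlacing argument is one-dimensional, and we do not treat the multivariate models of \citet{zv2025}.

\section{Supplement}

Throughout, $\eta=m^{-1/2}$.

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $m=d_n$. We have $0\le B_{n,j}\le\min\{Z_j^2,\,2|Z_j|\sqrt n\max_\pm\rho_j^\pm\}$. If $m$ is at most a constant, Theorems~\ref{thm:rho} and~\ref{thm:gauss} bound $\bE B_n$ and $\bE L_n$, which suffices.

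Let $m$ be large. Theorem~\ref{thm:rho} gives $\sqrt n\rho_j^\pm\ge c\sqrt m$ for $j\le m-2$, and $\sqrt n\rho_j^\pm\le(C\eta)^{j-m}$ for $j>m$. Hence $\bE|B_n-\tilde B_n|\le C\eta$, where
\begin{equation}\label{eq:Bt}
\tilde B_n:=\sum_{j\le m-2}Z_j^2+B_{n,m-1}+B_{n,m}=\|Z\|^2-\dist^2(Z,\sqrt n\cB).
\end{equation}
On the event $q(Z)\le c\sqrt m$, Theorem~\ref{thm:box} applies to $Z/\sqrt n$. The distances from $Z$ to $\sqrt n\cK$ and $\sqrt n\cB$ are then at most $Cq(Z)$ and differ by at most $C\eta q(Z)$. The complementary event has probability at most $Cm^{-4}$, and both distances are at most $\|Z\|$. Therefore
\begin{equation}\label{eq:dist}
\bE\big|\dist^2(Z,\sqrt n\cK)-\dist^2(Z,\sqrt n\cB)\big|\le C\eta,\qquad
\bE\dist^2(Z,\sqrt n\cK)\le C .
\end{equation}
Theorem~\ref{thm:gauss} completes the proof. Part 2 is proved in Section~\ref{sec:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
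We may assume that $m=d_n$ is large. Then $\cW_1(2L_n,\tilde B_n)\le C\eta$ and $\sum_{j\le m-2}Z_j^2\le\tilde B_n\le\sum_{j\le m}Z_j^2$. This gives the first bound. By independence, $\tilde B_n$ has a density bounded by $C\eta$. Its Kolmogorov distance to $2L_n$ is thus at most $C\sqrt{\eta\cdot\eta}$. Its Kolmogorov distance to $\chi^2(m)$ is at most $C\eta$ by the two inequalities.

For part 2, Theorem~\ref{thm:rho} shows that all $\rho_j^\pm$ are positive, so $d_n\to\infty$. Let $\lambda_n=\min_{j,\pm}|\log(\sqrt n\rho_j^\pm)|$. By \eqref{eq:Bt}, $\cW_1(\tilde B_n,\Gamma_n)\le Ce^{-\lambda_n}$. Consider the $n\le N$ with $\lambda_n\le\sqrt{\log\log n}$. Since $\rho_j^\pm\le C^j/\sqrt{j!}$, only $O(\log N/\log\log N)$ indices $j$ can be responsible. Each contributes $O(\sqrt{\log\log N})$ to the sum of $1/n$ over these $n$. That sum is therefore $o(\log N)$.
\end{proof}

\subsection{Entire functions with many zeros}

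For $h\in L_2(p_t\dif\mu)$ with $v(t)>0$, the transform $F(\zeta)=\int hp_\zeta\,\dif\mu$ is entire. The Hermite or Charlier polynomials $\partial_t^jp_t/p_t$ form an orthogonal basis of this space, with squared norms $j!/v(t)^j$ \citep{morris1982}. Hence $h\mapsto F$ is an isometry onto the entire functions for which
\begin{equation}\label{eq:fock}
\|F\|_t^2:=\sum_{j\ge0}\frac{v(t)^j|F^{(j)}(t)|^2}{j!}
=\frac1{\pi v(t)}\int_{\mathbb C}|F(\zeta)|^2e^{-|\zeta-t|^2/v(t)}\dif A(\zeta)
\end{equation}
is finite, $A$ being area measure.

Let $g_1=g_0$ under (GM). Under (PM), let $g_1$ be $g_0$ conditioned on $[\kappa/2,b]$, a set of mass at least $\kappa/(2b)$. For Poisson densities, $p_t\le e^bp_{t'}$ when $t\le t'\le b$. So in both models $f_{g_1}\asymp f_0$ and $m!\int v^m\dif g_1\asymp\sigma_m^2$.

We identify each element of the complex space $H=L_2(f_0\dif\mu)$ with its transform. An argument $\zeta$ or $\theta$ refers to the transform, and an argument $x$ or $X_i$ to the original function. Then
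\begin{equation}\label{eq:norm}
\|F\|^2\asymp\int\|F\|_t^2\,\dif g_1(t)=\int|F|^2\dif\nu,\qquad
|F(\zeta)|\le Ce^{C|\zeta|^2}\|F\|,\qquad
\langle F,r_g\rangle=\int F\,\dif g,
\end{equation}
where $\nu$ is a mixture of the Gaussian probability measures in \eqref{eq:fock}. Every entire $F\in L_2(\nu)$ belongs to $H$, because its preimages for different $t$ agree by uniqueness of Laplace transforms. Note also that $\|\zeta^j\|\le C^{j+1}\sqrt{j!}$.

Fix $R\ge1+\max(|a|,|b|)$. Call a polynomial \emph{admissible} if it is real and monic with all zeros in $|\zeta|\le R$. Constants may depend on $R$, which will be chosen in terms of $a,b,\kappa$.

\begin{lemma}\label{lem:mult}
Let $F\in H$ have at least $m$ zeros in $|\zeta|\le R$, with $m$ large. If $\psi$ is rational and $\psi F$ is entire, then
\[
\|\psi F\|\le C\|F\|\sup_{|\zeta|\ge c_0\sqrt m}|\psi(\zeta)| .
\]
Here $C$ and $c_0$ do not depend on $R$. The same holds for $\|\cdot\|_t$, uniformly in $t\in\operatorname{supp}g_1$.
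\end{lemma}

\begin{proof}
Write $F=\omega G$, where the monic polynomial $\omega$ collects $m$ of these zeros. By \eqref{eq:norm} and the maximum principle, $|G|\le Ce^{Cm}(\sqrt m/2)^{-m}\|F\|$ on $|\zeta|\le\sqrt m$. For small $c_0$ it follows that $|F|\le C(4c_0e^C)^m\|F\|\le C\|F\|$ on $|\zeta|\le c_0\sqrt m$. Bound $\psi F$ on this disc by the maximum principle, and outside it by $|F|\sup|\psi|$. Now integrate against $\nu$.
\end{proof}

For admissible $\omega$ of degree $m$, define
\[
N_\omega=\{F\in H:F/\omega\text{ is entire}\},\qquad V_\omega=N_\omega^\perp .
\]
The space $V_\omega$ has dimension $m$. It is spanned by the functions $p_\theta/f_0$ and their $\theta$-derivatives at the zeros of $\omega$, according to multiplicity. Let $\Pi_\omega$ be the projection onto $N_\omega$. Let $w_\omega(\theta)\in N_\omega$ represent the functional $F\mapsto(F/\omega)(\theta)$ on $N_\omega$. Put $u_\omega(\theta)=\|w_\omega(\theta)\|$ and $u_\omega=u_\omega(a)$. For $\theta\in I$ and $g\in\cG$,
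\begin{equation}\label{eq:proj}
w_\omega(\theta)\in V_{(\zeta-\theta)\omega},\qquad
\Pi_\omega r_g=\int\omega(\theta)w_\omega(\theta)\,\dif g(\theta).
\end{equation}
A \emph{pivot} of $\omega$ is a unit vector $E=\int w_\omega\,\dif\tau$, where $\tau$ is a positive measure on $I$.

\begin{lemma}\label{lem:pivot}
Let $\omega$ be admissible of large degree $m$.
\begin{enumerate}
\item $u_\omega=e^{O(\sqrt m)}/\sigma_m$, and $u_\omega(\theta)\asymp u_\omega$ for $|\theta|\le R$.
\item Any two pivots are within $C\eta$ of each other. For a pivot $E=\int w_\omega\dif\tau$ we have $\tau(I)\asymp1/u_\omega$. The function $E/\omega$ has no zeros in $|\zeta|\le R$, and $E/\omega\asymp u_\omega$ on $I$.
\item For $|\theta|\le R$, the component of $w_\omega(\theta)$ orthogonal to a pivot has norm at most $C\eta u_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $\omega$. Lemma~\ref{lem:mult}, applied in both directions, gives $\|\omega G\|_t=e^{O(\sqrt m)}\|(\zeta-t)^mG\|_t$. Write $G=\sum_lG_l(\zeta-t)^l$ and $v=v(t)$. For $|\theta|\le c\sqrt m$, \eqref{eq:fock} and the Cauchy--Schwarz inequality give
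\[
\|(\zeta-t)^mG\|_t^2\ge m!\,v^m\sum_l|G_l|^2(vm)^l\ge c\,m!\,v^m|G(\theta)|^2 .
\]
For $G=1$ the left side equals $m!\,v^m$. Integrating over $g_1$ yields $u(\theta)=e^{O(\sqrt m)}/\sigma_m$ on $|\theta|\le c\sqrt m$.

Let $s\in I$. If $\omega G\in H$ and $G(s)=0$, then $\omega G/(\zeta-s)$ lies in $N_\omega$ and has norm at most $C\eta\|\omega G\|$. So $|G(\theta)|\le C\eta|\theta-s|u(\theta)\|\omega G\|$. This means that
\begin{equation}\label{eq:angle}
\dist\big(w(\theta),\mathbb C\,w(s)\big)\le C\eta|\theta-s|\,u(\theta).
\end{equation}
Let $G_a=w(a)/(u(a)\omega)$, so that $G_a(\theta)=\langle w(a),w(\theta)\rangle/u(a)$. After decreasing $c$, \eqref{eq:angle} gives $u(\theta)/2\le|G_a(\theta)|\le u(\theta)$ on $|\theta|\le c\sqrt m$. Thus $\log|\sigma_mG_a|$ is harmonic and $O(\sqrt m)$ on this disc. Its gradient is $O(1)$ on the disc of half the radius, which proves part 1.

On $I$, the function $G_a$ is real and non-zero, hence positive. By \eqref{eq:angle}, all $w(\theta)$ with $\theta\in I$ lie in a circular cone of angle $C\eta$ around $w(a)$. So do all pivots. In particular $|(E/\omega)(\theta)-G_a(\theta)|\le C\eta u(\theta)$ for every $\theta$. Parts 2 and 3 follow.
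\end{proof}

\subsection{Extremal polynomials}

In this subsection $m$ is large and $\eps_{m-1}>0$. This is the case whenever $\rho_{m-1}>0$, since $\eps_j^\pm=0$ means $g_0\in\cG_j^\pm$. Put $\eps_0=1$. Then $\eps_{j+1}^\pm\le(b-a)\eps_j$, so $\eps_j>0$ for all $j<m$.

For $1\le j\le m$ let $\pi_j^\pm\in\Omega_j^\pm$ attain $\eps_j^\pm$. Write $\pi_j=\pi_j^+$, $\pi_0=1$ and $\pi_{m+1}=(\zeta-a)\pi_m$. Moving each zero of a real monic polynomial to the nearest point of $I$ preserves its weak sign on $\Theta$ and does not increase its modulus there. Hence $\pi_j^\pm$ is also extremal among all real monic polynomials of that degree and sign.

We use the following form of the Riesz theorem. A linear functional on real polynomials of degree at most $j$, non-negative on those that are non-negative on $\Theta$, is integration against a positive measure on $\Theta$. Apply it to
\[
P\mapsto\int P\,\dif g_0\mp\eps_j^\pm\cdot(\text{coefficient of }\zeta^j\text{ in }P).
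\]
We obtain a measure $\tau_j^\pm$ that is carried by the zeros of $\pi_j^\pm$ and has the same moments as $g_0$ of orders less than $j$.

\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item For $1\le j<m$ and any signs $s,s'$, we have $\pi_{j+1}^{s'}/\pi_j^s=\zeta+O(1)$ on $|\zeta|\ge C$.
\item If $1\le l\le m$ and $P=\sum_{j\le l}\alpha_j\pi_j\ge0$ on $\Theta$, then
$|\alpha_j|\le C^{l-j}\big(|\alpha_l|+\eps_{l-1}^{-1}\int P\,\dif g_0\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The signed measure $\tau_j^s-\tau_{j+1}^{s'}$ annihilates polynomials of degree less than $j$, but not $\pi_j^s$. It therefore has masses of alternating signs at some points $x_0<\dots<x_j$ of $\Theta$. Each of the two polynomials vanishes at every other $x_i$ and has a constant weak sign at the rest. So both alternate weakly along these points.

A polynomial that alternates weakly at $l+1$ points has at least $l$ zeros, with multiplicity, in the closed interval they span. To see this, perturb it to alternate strictly. Let $z_i$ and $z_i'$ be the ordered zeros of $\pi_j^s$ and $\pi_{j+1}^{s'}$, and put $x_{-1}=a$. Counting zeros from both ends gives $z_i\in[x_{i-1},x_i]$ and $z_i'\in[x_{i-2},x_i]$ for $i\le j$. Hence $\sum_{i\le j}|z_i-z_i'|\le2(b-a)$. The claim follows from
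\[
\frac{\pi_{j+1}^{s'}}{\pi_j^s}=(\zeta-z'_{j+1})\prod_{i\le j}\Big(1+\frac{z_i-z_i'}{\zeta-z_i}\Big).
\]

2. Let $\Lambda=\int P\dif g_0$ and $1\le j<l$. Write $P=Q\pi_j^\pm+S$ with $\deg S<j$. Then
\[
0\le\int P\,\dif\tau_j^\pm=\int S\,\dif g_0=\Lambda-\int Q\pi_j^\pm\,\dif g_0 .
\]
Here $Q=\alpha_j+\sum_{i>j}\alpha_iQ_i$, where $Q_i$ is the polynomial part of $\pi_i/\pi_j^\pm$. By part 1 and Cauchy's formula, $|Q_i|\le C^{i-j}$ on $I$. Using both signs, we get
\[
|\alpha_j|\le\Lambda/\eps_j+\sum_{i>j}C^{i-j}|\alpha_i| .
\]
This also holds for $j=0$, by integrating $P$ against $g_0$. Since $1/\eps_j\le C^{l-j}/\eps_{l-1}$, downward induction gives the claim.
\end{proof}

Let $\omega$ be real and monic of degree $j\le m$, with constant sign on $\Theta$. Applying the lemma to $\pm\omega$ gives
\begin{equation}\label{eq:ratio}
\Big|\frac{\omega}{\pi_j^\pm}-1\Big|\le\frac C{|\zeta|}\Big(1+\frac{1}{\eps_{j-1}}\int|\omega|\,\dif g_0\Big),\qquad|\zeta|\ge C .
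\end{equation}
Call a real monic $\omega$ of degree $j\le m+1$ \emph{regular} if $\omega/\pi_j=1+O(1/|\zeta|)$ on $|\zeta|\ge C$. Regular polynomials are admissible once $R$ is large enough.

Put $\delta(\omega)=\|\Pi_\omega1\|$. If $\omega$ is admissible of large degree and $\pm\omega\ge0$ on $\Theta$, then \eqref{eq:proj} shows that $\Pi_\omega1=\pm\delta(\omega)E$ for a pivot $E$.

\begin{lemma}\label{lem:best}
Let $j\le m$ be large, and put $\delta_j^\pm=\rho_j^\pm/\sqrt{1+(\rho_j^\pm)^2}$. There are a regular $\omega_j^\pm$ of degree $j$, with $\pm\omega_j^\pm\ge0$ on $\Theta$, and a pivot $E_j^\pm$ of it, such that
\begin{equation}\label{eq:best}
\Pi_{\omega_j^\pm}1=\pm\delta_j^\pm E_j^\pm,\qquad
\pm\delta_j^\pm\langle F,E_j^\pm\rangle\le\int F\,\dif g_0
\quad\text{for all real }F\in H\text{ with }F\ge0\text{ on }\Theta .
\end{equation}
Moreover $\rho_j^\pm\asymp\delta_j^\pm\asymp\eps_j^\pm u_{\pi_j}$.
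\end{lemma}

\begin{proof}
Fix the sign, and write $\pi=\pi_j^\pm$ and $\eps=\eps_j^\pm$. By Lemma~\ref{lem:mult}, $u_\pi\asymp u_{\pi_j}$. If $\eps=0$, take $\pi$ and any pivot. So assume $\eps>0$.

\emph{Step 1: a minimizer.} For real monic $\omega$ of degree $j$ and the given sign, let $a(\omega)=\eps^{-1}\int|\omega|\dif g_0\ge1$. By Lemma~\ref{lem:pivot} applied to $\pi$,
\begin{equation}\label{eq:dual}
\sup_G\frac{|\int\omega G\,\dif g_0|}{\|\pi G\|}=\Big\|\int\omega\,w_\pi\,\dif g_0\Big\|\asymp a(\omega)\,\eps u_\pi .
\end{equation}
The number $\delta(\omega)$ is the same supremum with denominator $\|\omega G\|$.

Let $\mathcal A=\{\omega:a(\omega)\le A_0\}$. By \eqref{eq:ratio}, this set is compact and its members are regular, with constants depending on $A_0$. For $j$ large in terms of $A_0$, Lemma~\ref{lem:mult} gives $\frac12\|\pi G\|\le\|\omega G\|\le2\|\pi G\|$ on $\mathcal A$. Thus $\delta(\omega)\asymp a(\omega)\eps u_\pi$ on $\mathcal A$, with constants free of $A_0$.

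Next let $\omega\in\Omega_j^\pm$ be arbitrary. The function $\log|\omega/\pi|$ is harmonic on $|\zeta|\ge C$ and vanishes at infinity. By \eqref{eq:ratio} it is at most $\log(Ca(\omega))$. Harnack's inequality improves this to $\frac12\log(Ca(\omega))$ on $|\zeta|\ge4C$. Lemma~\ref{lem:mult} and \eqref{eq:dual} then give $\delta(\omega)\ge c\sqrt{a(\omega)}\,\eps u_\pi$.

Choose $A_0$ so large that, in both cases, $a(\omega)\ge A_0$ implies $\delta(\omega)>\delta(\pi)$. Then choose $R$, and finally the lower bound on $j$. As a supremum of continuous functions, $\delta$ is lower semicontinuous, so it has a minimizer $\omega$ on $\mathcal A$. This minimizer satisfies $a(\omega)<A_0$, and $\delta(\omega)\le\delta(\omega')$ for all $\omega'\in\Omega_j^\pm$. Also $\delta:=\delta(\omega)\asymp\eps u_\pi\le C^j/\sqrt{j!}$, so $\delta<1/2$.

\emph{Step 2: positivity.} Write $F_0=\Pi_\omega1=\pm\delta E$, where $E=\omega G$ is a pivot. Let $Q\ge0$ on $\Theta$ have degree at most $j$, and let $\alpha$ be its coefficient of $\zeta^j$. For small $s>0$, the polynomial $\omega_s=\omega\pm s(Q-\alpha\omega)$ lies in $\mathcal A$. Multiplication by $\psi=\pm(Q-\alpha\omega)/\omega$ is bounded from $N_\omega$ to $H$, and $N_{\omega_s}=(1+s\psi)N_\omega$. Differentiating the squared norm of the projection of $1$ gives
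\[
0\le\frac{\dif}{\dif s}\delta(\omega_s)^2\Big|_{s=0}=2\langle1-F_0,\psi F_0\rangle=2\delta\,\langle1-F_0,QG\rangle .
\]
By the Riesz theorem, there is a positive measure $\tau$ on $\Theta$ with $\langle1-F_0,QG\rangle=\int Q\dif\tau$ for all $Q$ of degree at most $j$. Taking $Q=\omega$ shows that $\tau$ is carried by the zeros of $\omega$.

Since $G$ does not vanish at the zeros of $\omega$, every $F\in H$ is congruent to some $QG$ modulo $N_\omega$. Therefore $\langle F,1-F_0\rangle=\int(F/G)\dif\tau$. As $G>0$ on $I$, this says that $1-F_0$ is a positive multiple of $r_g$ for some $g\in\cG_j^\pm$. This gives \eqref{eq:best} with $\delta$ in place of $\delta_j^\pm$.

\emph{Step 3: identification.} For any $g'\in\cG$, with $\chi=\|r_{g'}-1\|$, we have $\dist(1,\bR r_{g'})=\chi/\sqrt{1+\chi^2}$. If $g'\in\cG_j^\pm$, then $r_{g'}\in V_{\omega'}$ for some $\omega'\in\Omega_j^\pm$, so this distance is at least $\delta(\omega')\ge\delta$. For $g'=g$ it is at most $\delta$. Hence $\delta=\delta_j^\pm$.
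\end{proof}

\subsection{Proof of Theorem~\ref{thm:rho}}

\begin{lemma}\label{lem:u}
Let $\omega$ be admissible of large degree $m$. If $H$ carries the norm $\|\cdot\|_t$ with $t\in\operatorname{supp}g_1$, then $u_\omega^2\asymp1/(m!\,v(t)^m)$. Under (GM), for every $g_0$, $u_\omega^2\asymp e^{-\Phi_m}/m!$.
\end{lemma}

\begin{proof}
Let $z$ be the mean of the zeros of $\omega$. On $|\zeta|\ge c_0\sqrt m$ we have $\log(\omega/(\zeta-z)^m)=O(m/|\zeta|^2)=O(1)$. So $u_\omega\asymp u_{(\zeta-z)^m}$ by Lemma~\ref{lem:mult}.

For real $s$, the map $F\mapsto e^{-s\zeta/v(t)}F(\zeta+s)$ multiplies $\|F\|_t^2$ by $e^{(s^2-2st)/v(t)}$. By Lemma~\ref{lem:pivot}, we may therefore move $z$ to $t$ at the cost of a constant. The first claim now follows from \eqref{eq:fock}.

Under (GM) this map does not depend on $t$, so we may move $z$ to $0$ for any $g_0$. Put $u=u_{\zeta^m}(0)$. We bound $u$ on both sides by the geometric-mean argument of \citet{szego1975}. Note that $\log M$ is Lipschitz, $f_0\asymp\phi M$, and $\dif\nu\asymp e^{-|\zeta|^2}M(2\operatorname{Re}\zeta)\dif A$.

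On each circle of radius between $\sqrt m$ and $\sqrt m+1$, Jensen's inequality and the subharmonicity of $\log|G|$ show that the mean of $|G|^2M(2\operatorname{Re}\zeta)$ is at least $c|G(0)|^2e^{\Phi_m}$. Thus $\|\zeta^mG\|^2\ge c\,m!\,e^{\Phi_m}|G(0)|^2$, which gives $u^2\le Ce^{-\Phi_m}/m!$.

Conversely, $V_{\zeta^m}=\{P\phi/f_0:\deg P<m\}$. Hence $(m!\,u)^2=\min\int P^2\phi^2/f_0\,\dif x$, the minimum being over monic $P$ of degree $m$. Restrict the integral to $x=2\sqrt m\cos s$, $0\le s\le\pi$, and apply Jensen's inequality in $s$. The mean of $\log|x-z'|$ is at least $\log\sqrt m$ for every complex $z'$, and the mean of $x^2/2$ is $m$. So $(m!\,u)^2\ge c\sqrt m\,m^me^{-m}e^{-\Phi_m}\asymp m!\,e^{-\Phi_m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
If $\eps_{m-1}=0$, both sides in parts 1 and 2 vanish. Otherwise Lemma~\ref{lem:best} gives $\rho_m^\pm\asymp\eps_m^\pm u_{\pi_m}$, and the two formulas follow from Lemmas~\ref{lem:pivot} and~\ref{lem:u}. By Lemmas~\ref{lem:mult} and~\ref{lem:poly}, $\|\pi_{m-1}G\|\le C\eta\|\pi_mG\|$, so $u_{\pi_m}\le C\eta u_{\pi_{m-1}}$. Together with $\eps_m^\pm\le(b-a)\eps_{m-1}$, this gives $\rho_m^\pm\le C\eta\rho_{m-1}$.

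In part 3, constants may depend on $g_0$. We have $\eps_m^\pm\asymp(D/4)^m$. For the upper bound, use the square of a monic Chebyshev polynomial of $[a_0,b_0]$, multiplied as needed by $\theta-a$ and $\theta-b$. For the lower bound, use the Korkin--Zolotarev theorem: a monic polynomial of degree $m$ has $L_1[a_0,b_0]$ norm at least $4(D/4)^{m+1}$.

Under (GM), $\log M(x)=\max(a_0x,b_0x)+O(\log(2+|x|))$. So $\Phi_m=2D\sqrt m/\pi+O(\log m)$.

Under (PM), $\|F\|\le C\|F\|_{b_0}$, so Lemma~\ref{lem:u} gives $u_\omega^2\ge c/(m!\,b_0^m)$. The same lemma gives $m!\,t^m|G(a)|^2\le C\|\omega G\|_t^2$. Integrating over $g_1$ yields $u_\omega^2\le C/\sigma_m^2\le Cm/(m!\,b_0^m)$.

In each model, $-2\log\rho_m$ thus equals the left side of the stated equation at $t=m$, up to $O(\log m)$. That left side has derivative asymptotic to $\log t$. Hence $d_n=t_n+O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:box}}

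Let $k=\lceil m/2\rceil$. For $k\le j\le m$, write $\delta_j,\omega_j,E_j$ for the objects of Lemma~\ref{lem:best} with the sign that minimizes $\delta_j^\pm$. By Theorem~\ref{thm:rho}, $\delta_j\le\eta$, and $\delta_j^\pm\le C\eta\delta_{j-1}$ for $j>k$. From now on, vectors are real.

\begin{lemma}\label{lem:orth}
Let $\omega,\omega'$ be regular of degrees $j,l$, where $k\le j\le l\le m+1$, and let $F\in N_{\omega'}$.
\begin{enumerate}
\item $\dist(F,N_\omega)\le(C\eta)^{l-j+1}\|F\|$.
\item If $j<l$ and $E$ is a pivot of $\omega$, then $|\langle E,F\rangle|\le(C\eta)^{l-j}\|F\|$.
\item If $j=l\le m$, any pivots of $\omega$ and $\omega'$ are within $C\eta$ of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
For $R$ large enough, Lemma~\ref{lem:poly} gives $|\omega'/\omega|\le C(2|\zeta|)^{l-j}$ and $|\omega/\omega'|\le C(2/|\zeta|)^{l-j}$ on $|\zeta|\ge R$. Write $\omega'=Q\omega+S$ with $\deg S<j$. By Cauchy's formula, $|S/\omega|\le C^{l-j+1}/|\zeta|$ on $|\zeta|\ge2R$. Hence $|S/\omega'|\le(C/|\zeta|)^{l-j+1}$ there. Since $F-FS/\omega'\in N_\omega$, part 1 follows from Lemma~\ref{lem:mult}.

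Part 2 follows from part 1 applied to $(\zeta-\theta)\omega$, together with \eqref{eq:proj} and Lemma~\ref{lem:pivot}.

For part 3 it suffices to consider $E=w_\omega(a)/u_\omega$ and $E'=w_{\omega'}(a)/u_{\omega'}$. We have $H=V_\omega\oplus\bR E\oplus N_{(\zeta-a)\omega}$. By part 1, the components of $E'$ in the first and last summands are $O(\eta)$. So $E'$ is within $C\eta$ of $E$ or of $-E$. Now $(\omega'/\omega)E$ is within $C\eta$ of $E$, and its inner product with $E'$ is $u_\omega/u_{\omega'}>0$. This excludes $-E$.
\end{proof}

Give the spaces $V_{\omega_k},\bR E_k,\dots,\bR E_{m-1},N_{\omega_m}$ the indices $k-1,k,\dots,m-1,m$. By Lemma~\ref{lem:orth}, unit vectors from spaces with indices $i\ne j$ have inner product at most $(C\eta)^{|i-j|}$ in modulus. This remains true if $E_j$ is replaced by $E_j^\pm$. The sum of the spaces is therefore direct, and by counting dimensions it equals $H$. Each $F$ can thus be written uniquely as
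\[
F=\sum_{j=k-1}^mF_j,\qquad\text{and}\qquad\sum_j\|F_j\|^2\le2\|F\|^2 .
\]
For $k\le j\le m$ put $\alpha_j=\langle F_j,E_j\rangle$.

\begin{lemma}\label{lem:pos}
Let $F\ge0$ on $\Theta$, $\|F\|\le1$ and $\Lambda=\int F\dif g_0$. Then
\[
\|F_j\|\le C2^{j-m}\Big(\frac\Lambda{\delta_{m-2}}+\eta\Big)\quad(j\le m-2),\qquad
\pm\delta_j^\pm\alpha_j\le\Lambda+C\eta\delta_j^\pm\quad(j=m-1,m).
\]
\end{lemma}

\begin{proof}
The second claim follows from \eqref{eq:best}, because $|\langle F,E_j^\pm\rangle-\alpha_j|\le C\eta$. For $k\le j\le m-2$, using \eqref{eq:best} with both signs gives
\begin{equation}\label{eq:rec}
\|F_j\|\le2\Lambda/\delta_j+2\sum_{i\ne j}(C\eta)^{|i-j|}\|F_i\| .
\end{equation}

We need a substitute for $j=k-1$. Write $F=P+\pi_{m-1}G$ with $\deg P<m-1$. On $|\theta|\le2R$,
\[
G(\theta)=\frac1{2\pi i}\oint_{|\zeta|=\sqrt m}\frac{F(\zeta)\,\dif\zeta}{\pi_{m-1}(\zeta)(\zeta-\theta)},\qquad\text{so}\qquad|G(\theta)|\le\gamma:=C^mm^{-m/2}.
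\]
The polynomial $P+\gamma\pi_{m-1}$ is non-negative on $\Theta$, and its $g_0$-integral is at most $\Lambda+2\gamma\eps_{m-1}^+$. Apply Lemma~\ref{lem:poly} to it, and use $\delta_{m-2}\le C^mm^{-m/2}\eps_{m-2}$. On $|\theta|\le2R$ we get
\[
|F(\theta)|\le C^m(\gamma+\Lambda/\eps_{m-2})\le C^mm^{-m/2}(1+\Lambda/\delta_{m-2}).
\]
Let $P_k$ be the Hermite interpolant of $F$ at the zeros of $\omega_k$. By Hermite's contour formula, its coefficients are at most $C^m\max_{|\theta|=2R}|F(\theta)|$. Since $\|\zeta^i\|\le C^mm^{m/4}$ for $i<k$,
\[
\dist(F,N_{\omega_k})\le\|P_k\|\le C^mm^{-m/4}(1+\Lambda/\delta_{m-2}).
\]
So \eqref{eq:rec} holds for $j=k-1$ with its first term replaced by $2^{-m}(\eta+\Lambda/\delta_{m-2})$.

Let $T=\max_{j\le m-2}2^{m-j}\|F_j\|$. Multiply \eqref{eq:rec} by $2^{m-j}$. The first term is at most $C(\Lambda/\delta_{m-2}+\eta)$. The terms with $i\in\{m-1,m\}$ contribute at most $C\eta$, and the others at most $C\eta T\le T/2$. This bounds $T$ as claimed.
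\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
The space $V_{\omega_m}\oplus\bR E_m$ contains $1$. Let $U$ be the orthogonal complement of $1$ in it. Both $E_m$ and $E_{m-1}$ are within $C\eta$ of $U$, and they are orthogonal up to $C\eta$. Apply the Gram--Schmidt procedure to their projections onto $U$, in this order, to obtain $e_m$ and $e_{m-1}$. Complete these to an orthonormal basis. Then $\|E_j^\pm-e_j\|\le C\eta$ for $j=m-1,m$. Define
\[
q(y)=2^{k-m}\|y\|+\sum_{j=k}^m2^{j-m}|\langle y,E_j\rangle|
+\eta^{-1}\sum_{j=m-1}^m\sum_\pm|\langle y,E_j^\pm-e_j\rangle| .
\]
Part 1 is immediate, and $q(y)\le C\|y\|$. Since $\delta_j^\pm=(1+O(\eta))\rho_j^\pm$, replacing $\rho$ by $\delta$ in the definition of $\cB$ changes $\dist(y,\cB)$ by at most $C\eta q(y)$. We make this replacement.

\emph{The box is nearly contained in $\cK$.} Let $h\in\cB$ with $q:=q(h)\le c\delta_{m-2}$. Convex duality gives
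\[
\dist(h,\cK)=\sup_{\|F\|\le1}\Big\{-\langle h,F\rangle-\int F\,\dif g_0+\min_\Theta F\Big\}.
\]
Subtracting $\min_\Theta F$ from $F$ leaves the expression in braces unchanged and keeps $\|F\|\le C$. To show $\dist(h,\cK)\le C\eta q$, it thus suffices to show $-\langle h,F\rangle-\Lambda\le C\eta q$ for $F$ as in Lemma~\ref{lem:pos}.

For $j=m-1,m$, let $\lambda_j\in[0,1]$ be $|h_j|/\delta_j^+$ if $h_j<0$, be $h_j/\delta_j^-$ if $h_j>0$, and be $0$ otherwise. Put $T_j=\min(\lambda_j\Lambda,2|h_j|)$. By Lemma~\ref{lem:pos} and $|\alpha_j|\le2$, we have $-h_j\alpha_j\le T_j+C\eta|h_j|$. Since $F_m-\alpha_mE_m$ is orthogonal to $U$, the same lemma gives
\[
-\langle h,F\rangle-\Lambda\le C\eta q+\frac{Cq\Lambda}{\delta_{m-2}}+T_{m-1}+T_m-\Lambda .
\]
If $\Lambda\ge4(|h_{m-1}|+|h_m|)$, the right side is at most $C\eta q$, provided $c$ is small. Otherwise $\Lambda\le C\eta\delta_{m-2}$, so the second term is at most $C\eta q$. Moreover $T_j\le\Lambda$, so for $\Lambda>0$
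\[
T_{m-1}+T_m-\Lambda\le\frac{T_{m-1}T_m}\Lambda\le\frac{2|h_{m-1}||h_m|}{\delta_{m-1}}\le C\eta q .
\]
For $\Lambda=0$ the left side vanishes. Hence $\dist(h,\cK)\le C\eta q(h)$.

Given $y$ as in the theorem, let $h$ be its projection onto $\cB$. Then $\|y-h\|\le Cq(y)$ and $q(h)\le Cq(y)$. So $\dist(y,\cK)\le\dist(y,\cB)+C\eta q(y)\le Cq(y)$.

\emph{The reverse inequality.} Let $h=r_g-1$ be the point of $\cK$ nearest to $y$. For $j=m-1,m$, we have $\pm E_j^\pm\ge0$ on $\Theta$. Therefore
\[
\pm\langle h,E_j^\pm\rangle=\int|E_j^\pm|\,\dif g-\delta_j^\pm\ge-\delta_j^\pm .
\]
Also $|\langle h,E_j^\pm-e_j\rangle|\le\eta q(y)+C\eta\|h-y\|\le C\eta q(y)$. The projection of $h$ onto $U$ is thus within $C\eta q(y)$ of $\cB$. Hence $\dist(y,\cB)\le\dist(y,\cK)+C\eta q(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

Let $\|\cdot\|_4$ be the norm of $L_4(f_0\dif\mu)$. Put $\beta_m=C^m$ under (GM) and $\beta_m=e^{Cm^{3/4}}/f_0(m-1)$ under (PM). Enlarging $C$ absorbs powers of $m$, and $\log\beta_m\le Cm^2$.

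\begin{lemma}\label{lem:four}
If $\omega$ is admissible of degree at most $m+2$ and $h\in V_\omega$, then $\|h\|_4^4\le\beta_m\|h\|^4$. If $m=d_n$ is large, then $\beta_m/n\le Ce^{-cm}$.
\end{lemma}

\begin{proof}
Let $\|h\|=1$, and let $z_1,z_2,\dots$ be the zeros of $\omega$. If $F\in H$ interpolates $\theta\mapsto p_\theta(x)$ at these zeros, then $|h(x)|f_0(x)=|\langle F,h\rangle|\le\|F\|$. We use Newton's formula with the basis $P_j=\prod_{i\le j}(\zeta-z_i)$, $j\le m+1$. A divided difference of order $j$ is at most $1/j!$ times the maximum of the $j$th derivative on $|\theta|\le R$.

Under (GM), $|\partial_\theta^jp_\theta(x)|\le C\phi(x)e^{R|x|}(|x|+R+\sqrt j)^j$ on this disc. Also $\|P_j\|\le C^{j+1}\sqrt{j!}$ and $|\log(f_0/\phi)|\le C(1+|x|)$. So $\|h\|_4\le\sum_{j\le m+1}C^{j+1}j^{j/2}/\sqrt{j!}\le C^m$.

Under (PM), log-convexity of moments gives $c\le xf_0(x)/f_0(x-1)\le b$ for $x\ge1$. Interpolate $\theta^x/x!$ and multiply by $e^{-\zeta}$. The divided difference of order $j$ vanishes for $x<j$, and is otherwise at most $R^{x-j}/(j!(x-j)!)$. Since $e^{-\zeta}\zeta^i$ is the transform of $i!\,\mathbf 1_{\{i\}}$,
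\[
\|e^{-\zeta}P_j\|^2\le j!^2\sum_{i\le j}\frac{R^{2i}f_0(j-i)}{i!^2}\le j!^2f_0(j)e^{C\sqrt j}.
\]
Thus $|h(x)|\le e^{C\sqrt m}\sum_{j\le\min(x,m+1)}\sqrt{f_0(j)}\,R^{x-j}/((x-j)!f_0(x))$. The fourth power of the $L_4$ norm of the $j$th summand is at most
\[
\frac1{f_0(j)}\sum_{l\ge0}\frac{(C(j+l))^{3l}}{l!^4}\le\frac{e^{Cm^{3/4}}}{f_0(j)} .
\]
Here we split the sum at $l=j$. Finally, $1/f_0(j)\le Cm^2/f_0(m-1)$ for $j\le m+1$. This proves the first claim.

For the second, put $j=m-1$. Theorem~\ref{thm:rho} gives $1/n<\rho_j^2\le e^{C\sqrt m}\eps_j^2/\sigma_j^2$. This settles (GM), since $\eps_j\le C^j$.

Under (PM), let $s_j=\int\theta^j\dif g_0\ge\kappa^j$. As $f_0(j)\ge e^{-b}s_j/j!$, we get $\beta_m/n\le e^{Cm^{3/4}}(\eps_j/s_j)^2$. On $[0,b]$ we have $|\theta-\kappa/2|\le\gamma\max(\theta,\kappa)$, where $\gamma=1-\kappa/(2b)<1$. Test $\eps_j^+$ with $(\theta-\kappa/2)^{2\lfloor j/2\rfloor}$, multiplied by $\theta-a$ if $j$ is odd. This gives $\eps_j\le C\gamma^js_j$.
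\end{proof}

\begin{lemma}\label{lem:crude}
$\bE L_n^2\le C\log^4(n+1)$.
\end{lemma}

\begin{proof}
We use the normalization argument of \citet{shtarkov1987}. Expand $p_\theta=\sum_j\theta^j\psi_j$. In both models $\int|\psi_j|\dif\mu\le2^j/\sqrt{j!}$. Partition $\cG$ into at most $\exp(C\log^2(n+1))$ cells, on each of which the first $\lceil\log(n+1)\rceil$ moments vary by at most $1/n$. By the expansion, the supremum of $f_g$ over a cell has integral at most $1+C/n$. Hence $\bE e^{L_n}\le\exp(C\log^2(n+1))$. Since $L_n\ge0$, the claim follows.
\end{proof}

Let $\bP_n$ be the empirical measure and $\bG_n$ the empirical process. Put
\[
Q_n=\sup_{h\in\sqrt n\cK}\{2\bG_nh-\|h\|^2\}.
\]

\begin{lemma}\label{lem:quad}
Let $\omega$ be admissible of large degree $m$, with constant sign on $\Theta$ and $\delta(\omega)\le2/\sqrt n$. Let $E$ be a pivot with $\Pi_\omega1=\pm\delta(\omega)E$. Let $U$ be the orthogonal complement of $1$ in $V_\omega\oplus\bR E$. Take an orthonormal basis $e_1,\dots,e_m$ of $U$ with $e_m$ proportional to the projection of $E$. Write $h^\perp$ for the component of $h$ orthogonal to $U$.
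\begin{enumerate}
\item There is a random variable $Y$ with $\bE Y^2\le C$ such that $|\bG_nh^\perp|\le\eta Y(1+|h_m|)$ for all $h\in\sqrt n\cK$.
\item $\bE Q_n\le Cm^2$ and $\bE|2L_n-Q_n|\le Cm^6(\beta_m/n)^{1/80}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\tilde w(\theta)$ be the component of $w_\omega(\theta)$ orthogonal to $E$. For $h=\sqrt n(r_g-1)$, \eqref{eq:proj} gives $h^\perp=\sqrt n\int\omega\tilde w\,\dif g$. Because $\omega$ has constant sign, Lemma~\ref{lem:pivot} gives
\[
\sqrt n\,u_\omega\int|\omega|\,\dif g\le C\sqrt n\,|\langle r_g,E\rangle|\le C(1+|h_m|).
\]
By the same lemma and Cauchy's estimate, $\tilde w$ and its derivative $\tilde w'$ have norm at most $C\eta u_\omega$ on $I$. Writing $\tilde w(\theta)=\tilde w(a)+\int_a^\theta\tilde w'(s)\dif s$, we obtain
\begin{equation}\label{eq:rep}
h^\perp=\eta(1+|h_m|)\int\alpha_h(s)\varphi_s\,\lambda(\dif s),\qquad|\alpha_h|\le C,\quad\|\varphi_s\|\le C .
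\end{equation}
Here $\lambda$ is Lebesgue measure on $I$ plus one extra unit mass, and the functions $\varphi_s$ are $\tilde w'(s)/(\eta u_\omega)$ and $\tilde w(a)/(\eta u_\omega)$. They do not depend on $h$. The identity holds at every $x$, since the functions involved are jointly continuous. Take $Y=C\int|\bG_n\varphi_s|\dif\lambda$.

2. We have $w_\omega'(s)\in V_{(\zeta-s)^2\omega}$. So Lemma~\ref{lem:four}, \eqref{eq:proj} and Minkowski's inequality bound $\|\varphi_s\|_4^4$ and $\|e_j\|_4^4$ by $\beta_m$, after enlarging its constant. Adjoin $e_1,\dots,e_m$ to the family $(\varphi_s)$, with unit masses. Then $\lambda$ has total mass at most $Cm$, and every $h\in\sqrt n\cK$ equals $\int\alpha(s)\varphi_s\dif\lambda$ with $|\alpha|\le C(1+\|h\|)$. Put
\[
S=\int|\varphi_s|\,\dif\lambda,\qquad Y_*=\int|\bG_n\varphi_s|\,\dif\lambda,\qquad T=(n/\beta_m)^{1/20}.
\]
Then $0\le Q_n\le C(1+Y_*)^2$, so $\bE Q_n\le Cm^2$. Also $\log n\le Cm^2+20\log T$. If $T<2$, the claim follows from Lemma~\ref{lem:crude}. Assume $T\ge2$, in which case $\bE Q_n^2\le Cm^4$.

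The statistic $2L_n$ is the supremum of $2\sum_i\log(1+h(X_i)/\sqrt n)$ over $h\in\sqrt n\cK$. Suppose $CT\max_iS(X_i)\le\sqrt n/2$. By Taylor's formula, on $\|h\|\le T$ this function differs from $2\bG_nh-\|h\|^2$ by at most
\[
\Delta=\frac{CT^2}{\sqrt n}\iint|\bG_n(\varphi_s\varphi_t)|\,\dif\lambda\,\dif\lambda+\frac{CT^3}{\sqrt n}\,\bP_nS^3 .
\]
Since $\bE S^3\le\|S\|\,\|S\|_4^2$, we have $\bE\Delta\le Cm^3T^{-7}$. By Markov's inequality, with probability at least $1-Cm^4/T$ we have simultaneously
\[
CT\max_iS(X_i)\le\sqrt n/2,\qquad\Delta\le1/T,\qquad CY_*\le T/4 .
\]
On this event both functions are negative where $\|h\|=T$. Both are concave and vanish at $0$, so their suprema are taken over $\|h\|\le T$. Hence $|2L_n-Q_n|\le1/T$ on this event. On its complement use the Cauchy--Schwarz inequality and Lemma~\ref{lem:crude}. Altogether,
\[
\bE|2L_n-Q_n|\le T^{-1}+Cm^2T^{-1/2}(m^4+\log^2T)\le Cm^6T^{-1/4}.\qedhere
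\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Suppose $d_n\le m_1$, where we may take $m_1$ large. Some $g\in\cG_{m_1}^\pm$ has $\|r_g-1\|\le2/\sqrt n$. The associated polynomial $\omega$ has $\delta(\omega)\le2/\sqrt n$, so Lemma~\ref{lem:quad} bounds $\bE L_n$.

Now let $m=d_n$ be large, and apply Lemma~\ref{lem:quad} to $\omega_m$ and $E_m$. By Lemma~\ref{lem:four}, $\bE|2L_n-Q_n|\le Ce^{-cm}$.

Let $\xi=\sum_j(\bG_ne_j)e_j$. This is a normalized sum of i.i.d.\ centered isotropic vectors in $U$, whose norms have third moment at most $m^{3/2}\sqrt{\beta_m}$. Smooth a $1$-Lipschitz test function with Gaussian noise of scale $s$, and use Lindeberg's replacement. This gives
\[
\cW_1(\xi,Z)\le Cs\sqrt m+Cs^{-2}m^{3/2}\sqrt{\beta_m/n}.
\]
With $s=(\beta_m/n)^{1/6}$, the right side is at most $Ce^{-cm}$. Both $\|\xi\|$ and $\|Z\|$ have fourth moments at most $Cm^2$. By H\"older's inequality, an optimal coupling therefore satisfies $\bE\|\xi-Z\|^2\le Ce^{-cm}$.

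Let $\Psi(y)=\|y\|^2-\dist^2(y,\sqrt n\cK)$. Since $|\Psi(y)-\Psi(y')|\le2(\|y\|+\|y'\|)\|y-y'\|$, we have $\bE|\Psi(\xi)-\Psi(Z)|\le Ce^{-cm}$. Put $D_n=\dist(\xi,\sqrt n\cK)$. Then $\bE D_n^2\le C$ by \eqref{eq:dist}, which used only Theorems~\ref{thm:rho} and~\ref{thm:box}. For $h\in\sqrt n\cK$,
\[
2\bG_nh-\|h\|^2=\|\xi\|^2-\|h-\xi\|^2+2\bG_nh^\perp,\qquad
|\bG_nh^\perp|\le\eta Y(1+|\xi_m|+\|h-\xi\|).
\]
Maximizing over $\|h-\xi\|\ge D_n$ gives an upper bound for $Q_n$, and taking $h$ nearest to $\xi$ gives a lower bound. Together they show that
\[
|Q_n-\Psi(\xi)|\le2\eta Y(1+|\xi_m|+D_n)+\eta^2Y^2 .
\]
The right side has expectation at most $C\eta$.
\end{proof}

\subsection{Optimality of the error bound}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $\theta_1,\dots,\theta_J$ be the atoms, $m=2J$ and $\omega=\prod_i(\zeta-\theta_i)^2$. We have $\rho_m^+=0$. No polynomial in $\Omega_{m-1}^\pm$ vanishes at $J$ interior points, so $\rho_{m-1}>0$ by Theorem~\ref{thm:rho}. Hence $d_n=m$ eventually, and $\bE B_n\le m-\frac12$.

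By \citet[Theorem 2.1]{zv2025}, $2L_n$ converges in law to $\sup_s(\bG s)_+^2$. Here $\bG$ is the isonormal Gaussian process, and $s$ ranges over the unit vectors of the cone generated by $\cK$. Perturbing the weights and positions of the atoms shows that the closure of this cone contains the orthogonal complement of $1$ in $V_\omega$, which has dimension $m-1$. By \eqref{eq:proj}, the closure then also contains $w_\omega(a)$ and $w_\omega(b)$.

Let $\alpha$ be the angle between these two vectors. The projection of a standard Gaussian vector onto a planar cone of angle $\alpha$ has mean squared norm $\frac12+\alpha/\pi$. Fatou's lemma gives
\[
\liminf_n\cW_1(2L_n,B_n)\ge\liminf_n(2\bE L_n-\bE B_n)\ge\alpha/\pi .
\]
The component of $w_\omega(b)$ orthogonal to $w_\omega(a)$ is $(b-a)w_{(\zeta-a)\omega}(b)$. So $\sin\alpha\asymp u_{(\zeta-a)\omega}/u_\omega$. Under (GM), $\Phi_{m+1}-\Phi_m=O(1)$. Under (PM), $f_0\asymp p_t$, where $t$ is the rightmost atom. In both cases Lemma~\ref{lem:u} gives $\sin\alpha\asymp m^{-1/2}$.
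\end{proof}

\end{document}
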